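\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sli}{\mathfrak{sl}_2^{\,i}}
\newcommand{\IC}{\mathbb C}
\newcommand{\Uhg}{U_\hbar\g}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfX}{\mathsf X}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Oinf}{\mathcal O_\infty}
\newcommand{\Bw}{\mathcal B_W}
\newcommand{\Pw}{\mathcal P_W}
\newcommand{\PT}{\mathscr P}
\newcommand{\KK}{\mathscr K}
\newcommand{\BB}{\mathscr B}
\newcommand{\bS}{\mathbf S}
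\newcommand{\ts}{\tilde s}
\newcommand{\eps}{\varepsilon}
\newcommand{\JEK}{J_{\mathrm{EK}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\title[The monodromy theorem in category $\cO$]
{A direct proof of the monodromy theorem for pure braid groups in category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Toledano Laredo showed that the pure braid group of a symmetrisable
Kac--Moody algebra $\g$ acts, through quantum Weyl group operators, on every
category $\cO$ module for $\Uhg$, and that the Etingof--Kazhdan functor identifies
this action with the monodromy of the Casimir connection. Their proof rests on their
earlier monodromy theorem for integrable modules. We give a short proof which does not
assume that theorem, and recovers it. The method is to read the Chevalley generators
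of $\Uhg$ off a Stokes matrix, and to follow that matrix to a wall of the Weyl chamber.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{ss:intro}

Fix a symmetrisable Kac--Moody algebra $\g$, with Weyl group $W$, braid group $\Bw$
and pure braid group $\Pw$. The monodromy of the Casimir connection is an action $\PT$
of $\Pw$ on every $\g$--module in category $\cO$, and more generally in the category
$\Oinf$ of modules on which the Borel subalgebra acts locally finitely. The quantum Weyl
group action $\lambda$ of $\Bw$, on the other hand, is initially defined only on
integrable $\Uhg$--modules. The two are related by the Etingof--Kazhdan functor $\sfF$
attached to the KZ associator, and by two explicit abelian characters $\sigma,\BB$ of
$\Pw$ (see \ref{ss:characters}).

\begin{theorem}[Appel--Toledano Laredo \cite{ATL}]\hfill
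\begin{enumerate}
\item For $p\in\Pw$, there is a unique $\KK(p)\in\Uhg$ such that
$\lambda(p)=\sigma(p)\KK(p)$ on integrable modules. This formula defines an action of
$\Pw$ on all $\Uhg$--modules in $\Oinf$.
\item For any $\g$--module $V\in\Oinf$, there is a canonical isomorphism $\sfF(V)\to V$,
natural in $V$, which carries $\KK(p)\BB(p)^{-1}$ to $\PT(p)$ for all $p\in\Pw$.
\end{enumerate}
\end{theorem}

Our aim is to give a simpler proof of this theorem. The precise statements are Theorems
\ref{ss:pure} and \ref{ss:main}.

\subsection{}

The difficulty lies in (2). In \cite{ATL}, it is deduced from the integrable case,
which is the main result of \cite{ATL24} and extends that of \cite{TL08,TL16} for
semisimple $\g$. The integrable case is proved by organising both sides into braided
Coxeter categories \cite{ATL19b}. This requires twists and De Concini--Procesi
associators for all pairs of nested Levi subalgebras, a relative form of
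Etingof--Kazhdan quantisation \cite{ATL18}, and a rigidity theorem in the setting of
PROPs \cite{ATL19a}. We know of no other proof for general $\g$.

\subsection{}

We use a single twist in place of these structures. The argument has three steps.
\begin{itemize}
\item The dynamical KZ equation produces a twist $J(x)$ for each point $x$ of the Weyl
chamber. Moving $x$ changes $J(x)$ by the parallel transport of the Casimir connection,
and the $R$--matrix $R(x)$ of $J(x)$ is triangular.
\item Any two twists with triangular $R$--matrices are gauge equivalent, because
symmetric polynomial $2$--cocycles are coboundaries. The gauge transformation $u$ from
the Etingof--Kazhdan twist to $J(x)$ will be the isomorphism in (2). It identifies the
component of $R(x)$ of weight $(\alpha_i,-\alpha_i)$ with $E_i\otimes F_i$, up to a
Cartan factor.
\item As $x$ approaches the wall $\alpha_i=0$, this component becomes asymptotic to its
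rank one counterpart. In a suitable frame, $E_i$ and $F_i$ therefore lie in
$U\sli\fml$, and a computation for $\mathfrak{sl}_2$ matches the $i$th quantum Weyl
group operator with the half monodromy around the wall.
\end{itemize}
Since $u$ does not depend on $i$, the walls can be treated one at a time, and their
intersections play no role.

\subsection{}

Several ingredients are due to others. The twist $J(x)$, and the two properties in
Proposition \ref{ss:twist}, were found by Toledano Laredo \cite{TL16} and extended to
Kac--Moody algebras in \cite{ATL24}. We reprove them using an elementary comparison of
iterated integrals. For semisimple $\g$, Toledano Laredo and Xu \cite{TLX} showed that
$R(x)$ is a Stokes matrix. Xu \cite{Xu} obtained the generators of
$U_q\mathfrak{gl}_n$ from Stokes matrices, and Boalch \cite{Bo} had earlier derived the
semiclassical limit of the quantum Weyl group action from isomonodromy. Our limit at a
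wall replaces the centraliser property of \cite{TL16}, to which it is related. The second
step follows Drinfeld's deformation arguments \cite{Dr90}; compare
\cite[Prop.~6.1]{EEM}. Part (1), and the passage from integrable to arbitrary modules,
are treated as in \cite{ATL}, by means of a faithfulness lemma of Etingof whose proof we
include. The contribution of this paper is the observation that the last two steps above
suffice to compute the monodromy.

\subsection{}

Besides textbook facts from \cite{Kac,Lus}, we assume only the results needed to state
the theorem: van der Lek's description of $\Bw$ as a fundamental group, the flatness of
the Casimir connection, and the existence of the braided tensor functor $\sfF$. The
variants mentioned in \cite{ATL}, of (1) for numerical $q$ and of (2) for other
associators, are not considered here.

\subsection{Outline of the paper}

Section \ref{s:km} fixes notation and states what we use about $\sfF$. Part (1) is
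proved in Section \ref{s:pure}. Section \ref{s:casimir} describes the Casimir connection
near a wall, and Section \ref{s:twist} studies $J(x)$ and $R(x)$. Section \ref{s:main}
proves (2), and deduces its analogues for full and parabolic braid groups.

\section{Kac--Moody algebras and quantum groups}\label{s:km}

\subsection{Notation \cite{Kac}}

Write $\g=\n^-\oplus\h\oplus\n^+$ and $\fb^\pm=\h\oplus\n^\pm$. Let $\alpha_i,h_i,e_i,f_i$
be the simple roots, coroots and Chevalley generators, and $\sli$ the span of
$e_i,h_i,f_i$. Fix the non--degenerate invariant form with $\langle e_i,f_i\rangle=1/d_i$,
where the positive integers $d_i$ symmetrise the Cartan matrix.\footnote{The realisation
$\h$ need not be minimal. This only adds an orthogonal central summand to $\g$.}
It identifies $\alpha\in\h^*$ with $\alpha^\sharp\in\h$, and $\alpha_i^\sharp=d_ih_i$. Set
\[\iota=\sqrt{-1},\qquad \sfh=\hbar/2\pi\iota,\qquad q=e^{\hbar/2},\qquad q_i=q^{d_i}.\]
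The Drinfeld--Jimbo algebra $\Uhg$ is topologically generated over $\IC\fml$ by $\h$ and
$E_i,F_i$, with $[E_i,F_i]=[h_i]_i$, where $[z]_i=(q_i^z-q_i^{-z})/(q_i-q_i^{-1})$.

Let $\Omega_0\in\h\otimes\h$ and, for each root $\alpha$,
$\Omega_\alpha\in\g_\alpha\otimes\g_{-\alpha}$ be the canonical elements of the form. For
$\alpha>0$, let $K_\alpha\in U\g$ be the image of $\Omega_{-\alpha}$ under
multiplication. Thus $K_i:=K_{\alpha_i}=d_if_ie_i$, and
\begin{equation}\label{eq:DeltaK}
\Delta(K_\alpha)=K_\alpha\otimes1+1\otimes K_\alpha+\Omega_\alpha+\Omega_{-\alpha}.
\end{equation}

\subsection{Modules and braid group actions \cite[Ch.~5, 37, 39]{Lus}}\label{ss:modules}

Modules over $\g$ or $\Uhg$ are taken to be topologically free over $\IC\fml$, and the
following conditions are imposed on each quotient $V/\hbar^kV$. A module $V$ is in
$\Oinf$ if the positive Borel subalgebra acts locally finitely. It is
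\emph{$i$--integrable} if $h_i$ is diagonalisable and $e_i,f_i$ (resp.\ $E_i,F_i$) are
locally nilpotent. We call $V\in\Oinf$ \emph{integrable} if it is $i$--integrable for all
$i$ and $\h$ is diagonalisable.

On an $i$--integrable $\g$--module, set $\ts_i=\exp(e_i)\exp(-f_i)\exp(e_i)$, so that
$\ts_i^{\,2}=e^{\pi\iota h_i}$. On an $i$--integrable $\Uhg$--module, let $\bS_i$ be
Lusztig's operator $T''_{i,+1}$. Identities among such rank one operators can be checked
on the standard $U_\hbar\sli$--modules of rank $r+1$, $r\geq0$, or their classical
analogues. These have a basis $v_k=F_i^{(k)}v_0$, $0\leq k\leq r$, where $v_0$ is a
highest weight vector and $F_i^{(k)}$ a divided power, and
\begin{equation}\label{eq:Si}
E_i^{(k)}v_r=v_{r-k},\qquad \bS_iv_k=(-1)^{r-k}q_i^{(r-k)(k+1)}v_{r-k}.
\end{equation}
Sending the generator $S_i$ of $\Bw$ to $\ts_i$, resp.\ $\bS_i$, defines actions $\tau$,
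resp.\ $\lambda$, of $\Bw$ on integrable modules, which permute weight spaces according
to $W$. The group $\Bw$ also acts on $\Uhg$ by algebra automorphisms, and
$\lambda(b)X\lambda(b)^{-1}=b(X)$.

\subsection{The Drinfeld algebra}

Let $I_N\subset U\g$ be the left ideal generated by the weight spaces $U\n^+_\beta$ with
$\hgt\beta>N$, and set
\[\D_0=\varprojlim_N U\g/I_N=\prod_\beta U\fb^-\otimes U\n^+_\beta,\qquad \D=\D_0\fml.\]
Each vector of $U\g/I_N$ is killed by some $I_{N'}$, so $\D_0$ is an algebra. Call a
$\g$--module $V$ \emph{restricted} if each vector of each $V/\hbar^kV$ is killed by some
$I_N$. The algebra $\D$ acts on restricted modules, and these include all of $\Oinf$.

Let $\D^{(n)}=\D_0^{(n)}\fml$ be the same algebra for $\g^{\oplus n}$. The coproduct
extends to $\Delta:\D\to\D^{(2)}$, and
$\Omega=\Omega_0+\sum_\alpha\Omega_\alpha\in\D^{(2)}$ commutes with its image. Superscripts
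indicate tensor factors; for example, $X^{12,3}=(\Delta\otimes1)(X)$. If $X\in\D^{(2)}$
has weight zero, we write $X=\sum_\beta X_\beta$, where $X_\beta$ has weight
$(\beta,-\beta)$.

\subsection{Faithfulness}\label{ss:faithful}

Let $L(\Lambda)$ be the irreducible $\g$--module over $\IC$ with highest weight $\Lambda$
and highest weight vector $v_\Lambda$.

\begin{lemma}[Etingof]
An element of $\D$ which acts by zero on $L(\Lambda)\fml$ for all dominant integral
$\Lambda$ is zero.
\end{lemma}

\begin{proof}
It is enough to consider $0\neq X\in\D_0$. Choose $\beta$ of least height such that $X$
has a non--zero component in $U\fb^-\otimes U\n^+_\beta$. Write this component as a finite
sum $\sum y_k\varphi_{kl}x_l$, where $\{x_l\}$ is a basis of $U\n^+_\beta$, the
$y_k\in U\n^-$ are linearly independent, and $\varphi_{kl}\in U\h=\IC[\h^*]$.

The kernel of $U\n^-\to L(\Lambda)$ is the left ideal generated by the
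$f_i^{\Lambda(h_i)+1}$ \cite[Cor.~10.4]{Kac}. If all $\Lambda(h_i)$ are large, the vectors
$y_kv_\Lambda$ are therefore independent, and
$\dim L(\Lambda)_{\Lambda-\beta}=\dim U\n^+_\beta$. By irreducibility,
$L(\Lambda)_{\Lambda-\beta}$ then has a basis $\{w_l\}$ with $x_mw_l=\delta_{ml}v_\Lambda$.
The other components of $X$ kill $w_l$, so $Xw_l=\sum_k\varphi_{kl}(\Lambda)y_kv_\Lambda$.
These $\Lambda$ are Zariski dense in $\h^*$, so $Xw_l\neq0$ for some $\Lambda$ and $l$.
\end{proof}

\subsection{Twists}

Let $\Phi\in\D^{(3)}$ be the KZ associator. Thus $\Phi=\phi_1^{-1}\phi_0$, where
$\phi_0\sim s^{\sfh\Omega^{12}}$ and $\phi_1\sim(1-s)^{\sfh\Omega^{23}}$ are the solutions
of $\phi'=\sfh\bigl(\Omega^{12}/s+\Omega^{23}/(s-1)\bigr)\phi$ normalised at $s=0$ and
$s=1$. A \emph{twist} is a weight zero element $J\in1+\hbar\D^{(2)}$ such that
\begin{equation}\label{eq:twist}
\Phi\,J^{12,3}J^{12}=J^{1,23}J^{23}.
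\end{equation}
Its $R$--matrix is $R(J)=(J^{21})^{-1}q^\Omega J$. We call $J$ \emph{triangular} if
$R(J)-q^{\Omega_0}$ has only components with $\hgt\beta>0$. Weight zero elements
$u\in1+\hbar\D$ act on twists by gauge transformations,
\begin{equation}\label{eq:gauge}
u*J=\Delta(u)\,J\,(u\otimes u)^{-1},\qquad R(u*J)=\Ad(u\otimes u)R(J),
\end{equation}
and this action preserves triangularity.

\subsection{The Etingof--Kazhdan functor}\label{ss:EK}

\begin{theorem}[{\cite{EK1}, \cite[Thms.~3.7, 4.1, 4.2]{EK6}}]
There are an algebra homomorphism $\Psi:\Uhg\to\D$ and a twist $\JEK$ such that $\sfF(V)$
is $V$ with $\Uhg$ acting through $\Psi$, and the following hold.
\begin{enumerate}
\item $\Psi$ is the identity on $\h$, and reduces mod $\hbar$ to the inclusion
$U\g\subset\D_0$.
\item $R(\JEK)$ is the image of the universal $R$--matrix of $\Uhg$. In particular,
$\JEK$ is triangular and
\begin{equation}\label{eq:REK}
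R(\JEK)_{\alpha_i}=(q_i-q_i^{-1})\,q^{\Omega_0}\,\Psi(E_i)\otimes\Psi(F_i).
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{EK6}, this is expressed by saying that $\sfF$ is a braided tensor functor which
is the identity on underlying $\IC\fml$--modules. It is defined on Drinfeld--Yetter
$\fb^-$--modules, and hence on restricted $\g$--modules. The element $\JEK$ is its tensor
structure. The two formulations agree because natural operators on $n$--fold tensor
products of restricted modules are the same as elements of $\D^{(n)}$.\footnote{For $n=1$,
the values of a natural operator $\varphi$ on $1\in M_N=(U\g/I_N)\fml$ define $X\in\D$.
Given $v\in V$ and $k$, there is a map $M_N\to V/\hbar^kV$, $1\mapsto v$, for large $N$.
The fibre product of $M_N$ and $V$ over $V/\hbar^kV$ is restricted, and naturality for its
two projections gives $\varphi(v)\equiv Xv$ mod $\hbar^k$. For $n>1$, argue in the same way
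in each factor. Identities in $\D^{(n)}$ may be checked on category $\cO$, by Lemma
\ref{ss:faithful} for $\g^{\oplus n}$.}

By (1), $\Psi$ is injective. If $\Lambda$ is dominant integral, the $\alpha_i$--strings
of weights of $L(\Lambda)$ are finite, so $\sfF(L(\Lambda)\fml)$ is integrable. By Lemma
\ref{ss:faithful}, $\Uhg$ therefore acts faithfully on integrable modules.

\section{The quantum Weyl group action of the pure braid group}\label{s:pure}

\subsection{Two abelian characters}\label{ss:characters}

Let $\sfX\subset\h/\bigcap_i\Ker\alpha_i$ be the set of points whose real part is interior
to the Tits cone, and at which no root vanishes. We use the base point $x_0$ defined by
$\alpha_i(x_0)=1$ for all $i$. Set
\[x_i(z)=x_0+\tfrac12(z-1)h_i,\qquad\text{so that}\qquad
\alpha_i(x_i(z))=z,\quad s_ix_i(z)=x_i(-z).\]
For a positive root $\alpha\neq\alpha_i$, the real affine function $\alpha(x_i(z))$ is at
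least $1$ at $z=\pm1$. It is therefore at least $1$ on $[-1,1]$, and has no zero in the
disc $|z|\leq1$. Let $\gamma_i$ be the path $x_i(e^{\pi\iota s})$, $0\leq s\leq1$. By
\cite{vdL}, $S_i\mapsto\gamma_i$ identifies $\Bw$ with $\pi_1(\sfX/W)$ and $\Pw$ with
$\pi_1(\sfX,x_0)$. Paths are composed from right to left.

The group $\Pw$ is generated by the elements $bS_i^2b^{-1}$, $b\in\Bw$. If $b$ maps to
$w\in W$, this loop winds once around the hyperplane of $w\alpha_i$, and zero times around
the others. Let $n_\alpha(p)$ be the winding number of a positive real root $\alpha$ along
$p\in\Pw$, and $h_\alpha$ the coroot of $\alpha$. The finite sums
\[\sigma(p)=\exp\Bigl(\pi\iota\sum_\alpha n_\alpha(p)h_\alpha\Bigr),\qquad
\BB(p)=q^{\sum_\alpha n_\alpha(p)\alpha^\sharp}\]
define actions of $\Pw$ on any module in $\Oinf$, which commute with operators of weight
zero. On integrable modules $e^{\pi\iota h_\alpha}=e^{-\pi\iota h_\alpha}$, and evaluation
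on the generators of $\Pw$ gives
\begin{equation}\label{eq:sign}
\tau(p)=\sigma(p),\qquad \lambda(b)\sigma(p)\lambda(b)^{-1}=\sigma(bpb^{-1}).
\end{equation}

\subsection{The action on category $\Oinf$}\label{ss:pure}

\begin{theorem}\hfill
\begin{enumerate}
\item For $p\in\Pw$, there is a unique $\KK(p)\in\Uhg$ such that
$\lambda(p)=\sigma(p)\KK(p)$ on integrable modules. It is invertible and of weight zero.
\item $\KK$ is a $\Bw$--equivariant homomorphism.
\item The formula $\lambda(p)=\sigma(p)\KK(p)$ defines an action of $\Pw$ on every
$\Uhg$--module in $\Oinf$, and $\lambda(p)X\lambda(p)^{-1}=p(X)$ there for all $X\in\Uhg$.
\item $\KK(p)$ and $\BB(p)$ agree on $v_\Lambda\in\sfF(L(\Lambda)\fml)$, for $\Lambda$
dominant integral.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Si},
\begin{equation}\label{eq:Si2}
\bS_i^2v_k=(-1)^rq_i^{(r(r+2)-(r-2k)^2)/2}\,v_k.
\end{equation}
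The central element $F_iE_i+[(h_i+1)/2]_i^2$ of $U_\hbar\sli$ acts on $v_k$ by
$[(r+1)/2]_i^2$. Now $[z]_i^2=\psi(z^2)$ for a series
$\psi(\xi)\in\xi+\hbar\IC[\xi]\fml$, which is invertible under composition. Hence some
central element $c_i\in U_\hbar\sli$ acts by $r(r+2)$ for all $r$. Setting
$Z_i=q_i^{(c_i-h_i^2)/2}$, we get $\bS_i^2=e^{\pi\iota h_i}Z_i$. By \eqref{eq:sign}, we may
take $\KK(bS_i^2b^{-1})=b(Z_i)$, and products of these elements and their inverses give
$\KK(p)$ for all $p$.

Uniqueness follows from the faithfulness of integrable modules, and together with
\eqref{eq:sign} it implies (2). If $X$ is a weight vector, conjugation by $\sigma(p)$
multiplies it by a sign which does not depend on the module. The last claim in (3) is thus
an identity in $\Uhg$, which holds because it does on integrable modules.

For (4), let $p=bS_i^2b^{-1}$, and let $\alpha=\pm w\alpha_i$ be the corresponding positive
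root. Since $\Lambda+\alpha$ is not a weight of $L(\Lambda)$, the vector
$\lambda(b)^{-1}v_\Lambda$ is a highest or lowest weight vector for $U_\hbar\sli$, with
$r=\Lambda(h_\alpha)$. By \eqref{eq:Si2} with $k=0$ or $r$, $Z_i$ acts on it by
$q_i^r=q^{\Lambda(\alpha^\sharp)}$.
\end{proof}

The homomorphism $p\mapsto\KK(p)\BB(p)^{-1}$ is the \emph{normally ordered} quantum Weyl
group action of \cite{ATL}.

\section{The Casimir connection}\label{s:casimir}

\subsection{Parallel transport}\label{ss:transport}

All our connections are of the form $d-\sfh\sum_kX_ka_k$. Here the $a_k$ are scalar
$1$--forms, and the $X_k\in U\g^{\otimes n}$ tend to zero, in that almost all of them lie
in any given $I_N$. Parallel transport along a path is the series
\begin{equation}\label{eq:chen}
\sum_{m\geq0}\sfh^m\sum_{k_1,\dots,k_m}X_{k_m}\cdots X_{k_1}
\int_{s_1<\dots<s_m}a_{k_1}(s_1)\cdots a_{k_m}(s_m).
\end{equation}
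Only finitely many words of given length in the $X_k$ are non--zero mod $I_N$. Thus
\eqref{eq:chen} lies in $\D^{(n)}$, and analytic statements can be made one word at a time.

If $A(z)=\sum_k X_kA_k(z)$ is holomorphic on a disc around $0$, the equation
$zG'=\sfh A(z)G$ has a unique solution $Y(z)z^{\sfh A(0)}$ with $Y$ holomorphic and
$Y(0)=1$. Explicitly, $Y=\sum\sfh^mY_m$, where $Y_0=1$ and
\begin{equation}\label{eq:regular}
Y_m(z)=\int_0^z\bigl(A(s)Y_{m-1}(s)-Y_{m-1}(s)A(0)\bigr)\frac{ds}{s}.
\end{equation}

\subsection{The connection}

The normally ordered Casimir connection on $\sfX$ is $d-\kappa$, where
\[\kappa=\sfh\sum_{\alpha>0}K_\alpha\frac{d\alpha}{\alpha}.\]
It is flat, that is $\kappa\wedge\kappa=0$ \cite{FMTV}. Its transport along a path $\gamma$
is a weight zero element $\PT(\gamma)\in1+\hbar\D$.

The automorphism $\Ad(\ts_i)$ preserves the invariant form. It therefore sends $K_\alpha$
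to $K_{s_i\alpha}$ if $\alpha\neq\alpha_i$, while it sends $K_i$ to $K_i+\alpha_i^\sharp$.
Hence, on $i$--integrable modules in $\Oinf$,
\begin{equation}\label{eq:equiv}
\Ad(\ts_i)\kappa=s_i^*\kappa+\sfh\alpha_i^\sharp\frac{d\alpha_i}{\alpha_i},\qquad
\Ad(\ts_i)\PT(\gamma)=\PT(s_i\gamma)
\exp\Bigl(\sfh\alpha_i^\sharp\int_\gamma\frac{d\alpha_i}{\alpha_i}\Bigr).
\end{equation}

\subsection{The frame at a wall}\label{ss:frame}

Restrict $\kappa$ to the disc $x_i(z)$, $|z|\leq1$. By \ref{ss:transport}, the transport
from $x_0$ to $x_i(z)$ is
\begin{equation}\label{eq:frame}
Y^{(i)}(z)\,z^{\sfh K_i}\,C_i,\qquad\text{where}\quad Y^{(i)}(0)=1,\quad C_i=Y^{(i)}(1)^{-1}.
\end{equation}
Adding $\alpha_i^\sharp$ to $A(z)$ does not affect the recursion \eqref{eq:regular}, all of
whose terms have weight zero. By \eqref{eq:equiv}, it follows that
$\Ad(\ts_i)Y^{(i)}(z)=Y^{(i)}(-z)$. Since $\PT(\gamma_i)=Y^{(i)}(-1)q^{K_i}C_i$, we obtain
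\begin{equation}\label{eq:half}
\ts_i\,\PT(\gamma_i)=C_i^{-1}\,\ts_i\,q^{K_i}\,C_i
\end{equation}
on $i$--integrable modules in $\Oinf$.

\section{The differential twist}\label{s:twist}

\subsection{Two estimates}\label{ss:compare}

A family $X(\eps)\in\D^{(n)}$ is \emph{moderate} as $\eps\to0^+$ if, for all $k$ and $N$,
its coefficient of $\hbar^k$, reduced mod $I_N$, stays in a finite--dimensional space and
is $O(|\log\eps|^m)$ for some $m$. Moderate families form an algebra. It contains
$\eps^{\sfh X}$ for constant $X$, and is closed under taking weight components and
inverting elements of $1+\hbar\D^{(n)}$. Write $X\approx X'$ if $(X-X')/\eps$ is moderate.
This relation can be multiplied by moderate families, and for constant families it means
equality.

\begin{lemma}
Let $\sfh\sum X_ka_k$ and $\sfh\sum X_ka'_k$ be forms on an interval $I$, where $I,a_k,a_k'$
may depend on $\eps$, but the $X_k$ do not. Suppose that, for each $k$,
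\[\int_I|a_k|+|a_k'|=O(|\log\eps|)\qquad\text{and}\qquad
\sup_{I'}\Bigl|\int_{I'}a_k-a_k'\Bigr|=O(\eps),\]
where $I'$ runs over the subintervals of $I$. Then the two transports $P,P'$ along $I$ are
moderate, and $P\approx P'$.
\end{lemma}

\begin{proof}
The first condition bounds the integrals in \eqref{eq:chen} by powers of $|\log\eps|$. The
difference of two corresponding integrals is a sum of $m$ iterated integrals, each with one
factor $a_k-a_k'$. Integrate that factor first. When the other variables are fixed, its
variable ranges over a subinterval, so it contributes $O(\eps)$.
\end{proof}

The first condition will be evident each time we use the lemma. The second will mostly come
from the bound
\begin{equation}\label{eq:osc}
\Bigl|\int_{s_1}^{s_2}\frac{e^{-\iota cs}}{t+s}\,ds\Bigr|\leq\frac{4}{|c|\,|t|}
\end{equation}
for real $c\neq0$, $t\neq0$ with $\re t\geq0$, and $0\leq s_1\leq s_2\leq\infty$. To prove
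it, integrate by parts and use $|t+s|^2\geq|t|^2+s^2$.

\subsection{The joint KZ--Casimir connection \cite{FMTV}}

Let $t_1>\dots>t_n$ be real, set $t_{ab}=t_a-t_b$, and let $x$ vary in the real chamber
$\{\alpha_i>0\}$. The form
\[\omega=\sfh\sum_{a<b}\Omega^{ab}\frac{dt_{ab}}{t_{ab}}+\Delta^{(n)}(\kappa),\]
where $\Delta^{(n)}$ is the iterated coproduct, satisfies $\omega\wedge\omega=0$. Indeed,
both summands do, and their coefficients commute. Apply to $\omega$ the automorphism of
$\D^{(n)}$ which is multiplication by $\exp(-\iota\sum_at_a\beta_a(x))$ in weight
$(\beta_1,\dots,\beta_n)$. By \eqref{eq:DeltaK}, the result is
\[\omega_n=\sum_a\kappa^{a}+\sfh\sum_{a<b}\Bigl(\Omega_0^{ab}\frac{dt_{ab}}{t_{ab}}
+\sum_\alpha\Omega_\alpha^{ab}\,e^{-\iota t_{ab}\alpha}\,
\frac{d(t_{ab}\alpha)}{t_{ab}\alpha}\Bigr),\]
where $\alpha$ runs over all roots. This form is visibly closed, and
$\omega_n\wedge\omega_n=0$. Thus $d-\omega_n$ is flat.

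\subsection{Solutions at zero and infinity}

Fix $x$, and take $n=2$ and $t=t_{12}$. For $t\in\IC$, let $\rho_t$ be the automorphism
$X_\beta\mapsto e^{-\iota t\beta(x)}X_\beta$ of the weight zero part of $\D^{(2)}$. Then
$\omega_2$ restricts to
\[\theta(t)=\sfh\,\rho_t(\Omega)\frac{dt}{t}.\]
By \ref{ss:transport}, the equation $dG=\theta G$ has a solution
$G_0(t)=Y(t)t^{\sfh\Omega}$ with $Y$ entire and $Y(0)=1$. Since
$\rho_t(\Omega)^{21}=\rho_{-t}(\Omega)$, we have $Y(t)^{21}=Y(-t)$.

For $t\notin(-\infty,0]$, define $H=\sum\sfh^mH_m$ by $H_0=1$ and
\begin{equation}\label{eq:H}
H_m(t)=-\int_0^\infty\rho_s\bigl(\Omega H_{m-1}(t+s)-H_{m-1}(t+s)\Omega_0\bigr)\frac{ds}{t+s}.
\end{equation}
Each $H_m$ is a series of words of length $m$ in $\Omega_0$ and the $\Omega_\alpha$. Put
$\delta(x)=\min_i\alpha_i(x)$. For $m\geq1$, the coefficient of every word in $H_m(t)$ is
\begin{equation}\label{eq:Hbound}
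O\bigl(\delta(x)^{-1}|t|^{-1}\bigr),\qquad\text{uniformly in $x$ and in $\re t\geq0$.}
\end{equation}
For $m=1$ this is \eqref{eq:osc}. For $m>1$ it follows by induction from
$\int_0^\infty|t+s|^{-2}ds\leq\pi/(2|t|)$. The same bounds show that \eqref{eq:H} converges
locally uniformly, so $H$ is holomorphic. Applying $\rho_t$ to \eqref{eq:H} and
differentiating shows that
\[G_\infty(t)=\rho_t(H(t))\,t^{\sfh\Omega_0}\]
also solves $dG=\theta G$. All powers are principal values. Following \cite{TL16}, set
\[J(x)=G_0(t)^{-1}G_\infty(t)\in1+\hbar\D^{(2)}.\]
This has weight zero and is independent of $t$. If $s$ and $T^{-1}$ lie in
$\{\eps,\eps^2\}$, the transport of $\theta$ from $T$ to $s$ is
\begin{equation}\label{eq:Jtransport}
G_0(s)\,J(x)\,G_\infty(T)^{-1}\approx s^{\sfh\Omega}\,J(x)\,T^{-\sfh\Omega_0}.
\end{equation}

\subsection{The Casimir and twist equations}\label{ss:twist}

\begin{proposition}[\cite{TL16,ATL24}]\hfill
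\begin{enumerate}
\item If $P$ is the Casimir transport along the segment from $x_0$ to $x$, then
$J(x)=P*J(x_0)$.
\item $J(x)$ is a twist.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we apply Lemma \ref{ss:compare} to the sides of a contractible polygon.

(1) Consider $\omega_2$ on the rectangle $[\eps,\eps^{-1}]\times[x_0,x]$. On the side
$t=\eps$ the exponentials may be replaced by $1$, so the transport is $\approx\Delta(P)$.
On the side $t=\eps^{-1}$ the terms containing $\Omega_\alpha$ may be dropped, by
\eqref{eq:osc}, so the transport is $\approx P\otimes P$. Flatness and
\eqref{eq:Jtransport} give
\[\eps^{\sfh\Omega}J(x)\,\eps^{\sfh\Omega_0}(P\otimes P)\approx
\Delta(P)\,\eps^{\sfh\Omega}J(x_0)\,\eps^{\sfh\Omega_0}.\]
The powers of $\eps$ cancel, since $\Omega$ commutes with $\Delta(P)$ and $\Omega_0$ with
$P\otimes P$.

(2) Fix $x$, and write $J=J(x)$ and $L=\eps^{-1}$. In the coordinates
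$(a,b)=(t_{12},t_{23})$, we have $\omega_3=\theta^{12}(a)+\theta^{23}(b)+\theta^{13}(a+b)$.
Consider the broken line
\[(L,L)\to(L,L^2)\to(\eps^2,L^2)\to(\eps^2,\eps).\]
On the first segment we may drop the terms containing $\Omega_\alpha$, by \eqref{eq:osc}.
On the second we may drop $\theta^{13}$, since $\int da/(a+L^2)\leq\eps$. On the third we
may replace $\theta^{13}(\eps^2+b)$ by $\theta^{13}(b)$. Indeed, this shifts the endpoints
of a subinterval by $\eps^2$, and the scalar integrands are bounded by $\eps^{-1}$. The
form then becomes $(\Delta\otimes1)\theta(b)$. By \eqref{eq:Jtransport}, the three
transports are, up to $\approx$,
\[L^{\sfh\Omega_0^{12}}L^{2\sfh\Omega_0^{12,3}}Z^{-1},\qquad
\eps^{2\sfh\Omega^{12}}J^{12}L^{-\sfh\Omega_0^{12}},\qquad
\eps^{\sfh\Omega^{12,3}}J^{12,3}L^{-2\sfh\Omega_0^{12,3}},\]
where $Z=L^{\sfh(\Omega_0^{12}+\Omega_0^{23})}(2L)^{\sfh\Omega_0^{13}}$.

Now $\Omega_0^{12,3}$ commutes with $\Omega^{12}$ and $J^{12}$, and $\Omega^{12}$ commutes
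with $J^{12,3}$. Moreover, $\Sigma=\Omega^{12}+\Omega^{13}+\Omega^{23}$ commutes with each
$\Omega^{ab}$. The transport along the broken line is therefore
\[\approx\eps^{\sfh\Sigma}\,\eps^{\sfh\Omega^{12}}J^{12,3}J^{12}Z^{-1}.\]
Exchanging the roles of $a$ and $b$, the transport from $(L,L)$ to $(\eps,\eps^2)$ is
\[\approx\eps^{\sfh\Sigma}\,\eps^{\sfh\Omega^{23}}J^{1,23}J^{23}Z^{-1}.\]
Finally, on the segment from $(\eps^2,\eps)$ to $(\eps,\eps^2)$ the exponentials may be
replaced by $1$. This leaves the equation defining $\Phi$, with $s=a/(a+b)$, so the
transport is $\approx\eps^{\sfh\Omega^{23}}\Phi\,\eps^{-\sfh\Omega^{12}}$. Flatness now gives
\eqref{eq:twist}.
\end{proof}

Write $R(x)=R(J(x))$. By (1) and \eqref{eq:gauge},
\begin{equation}\label{eq:Rflat}
R(x)=\Ad(P\otimes P)R(x_0).
\end{equation}

\subsection{Triangularity}\label{ss:triangular}

\begin{proposition}
The twist $J(x_0)$ is triangular.
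\end{proposition}

\begin{proof}
Let $t=\iota/\eps$. Since $Y(-t)^{21}=Y(t)$, we have
$G_0(t)=G_0(-t)^{21}q^\Omega$. Hence $R(x)=(G_\infty(-t)^{21})^{-1}G_\infty(t)$. Applying
$\rho_{-t}$ yields
\begin{equation}\label{eq:stokes}
\sum_\beta e^{-\beta(x)/\eps}R(x)_\beta
=(-t)^{-\sfh\Omega_0}\bigl(H(-t)^{21}\bigr)^{-1}H(t)\,t^{\sfh\Omega_0}.
\end{equation}
For $x=x_0$, the right--hand side is $\approx q^{\Omega_0}$ by \eqref{eq:Hbound}, and
$\beta(x_0)=\hgt\beta$. Letting $\eps\to0$ shows that $R(x_0)_0=q^{\Omega_0}$, and that
$R(x_0)_\beta=0$ if $\beta\neq0$ and $\hgt\beta\leq0$.
\end{proof}

\subsection{The $R$--matrix at a wall}\label{ss:wall}

Let $\mathcal A_i\subset(U\sli)^{\otimes2}$ be the subalgebra generated by
$h_i\otimes h_i$, $e_i\otimes f_i$ and $f_i\otimes e_i$, and let $C_i$ be as in
\eqref{eq:frame}.

\begin{proposition}
The element $q^{-\Omega_0}\Ad(C_i\otimes C_i)R(x_0)_{\alpha_i}$ lies in $\mathcal A_i\fml$.
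\end{proposition}

\begin{proof}
The constructions of this section apply to the rank one Kac--Moody algebra
$\fl=\h+\sli$. We mark the resulting objects with a bar. Thus
$\bar\Omega=\Omega_0+\Omega_{\alpha_i}+\Omega_{-\alpha_i}$ and
$\bar\kappa=\sfh K_i\,d\alpha_i/\alpha_i$. The element
$\Omega_0-\frac12d_i\,h_i\otimes h_i$ is central in $U\fl^{\otimes2}$, so it cancels in
\eqref{eq:regular}, in \eqref{eq:H} and in $\bar J$. It follows that
$q^{-\Omega_0}\bar R(x_0)$ and its components lie in $\mathcal A_i\fml$. It is therefore
enough to prove that
\begin{equation}\label{eq:wall}
\Ad(C_i\otimes C_i)R(x_0)_{\alpha_i}=\bar R(x_0)_{\alpha_i}.
\end{equation}

Take $x=x_i(\eps)$ and $t=\pm\iota/\eps$. The function
\[s\longmapsto\rho_{-t}G_\infty(t+s)=\rho_s(H(t+s))\,(t+s)^{\sfh\Omega_0},
\qquad0\leq s\leq\eps^{-2},\]
is horizontal for the form $\sfh\rho_s(\Omega)\,ds/(t+s)$, and likewise with bars. Since
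$\delta(x)=\eps$, \eqref{eq:Hbound} shows that both functions are
$\approx(t+s)^{\sfh\Omega_0}$ at $s=\eps^{-2}$. The two forms differ by the terms with
$\alpha\neq\pm\alpha_i$. For these $|\alpha(x)|\geq1$, so \eqref{eq:osc} and Lemma
\ref{ss:compare} apply. Transporting back to $s=0$, we find that $H(t)$ is moderate and
$H(t)\approx\bar H(t)$.

Now take the $\alpha_i$--component of \eqref{eq:stokes}. The factor
$e^{-\alpha_i(x)/\eps}=e^{-1}$ is constant, so $R(x)_{\alpha_i}\approx\bar R(x)_{\alpha_i}$.
By \eqref{eq:frame}, the Casimir transport from $x_0$ to $x$ is
$\approx\eps^{\sfh K_i}C_i$ for $\g$, while it equals $\eps^{\sfh K_i}$ for $\fl$.
Substituting \eqref{eq:Rflat} on both sides and cancelling
$\Ad(\eps^{\sfh K_i}\otimes\eps^{\sfh K_i})$ gives \eqref{eq:wall}.
\end{proof}

\section{The monodromy theorem}\label{s:main}

\subsection{Uniqueness of triangular twists}\label{ss:unique}

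Choose an ordered basis of $\g$ consisting of weight vectors, with those of $\n^-$ first
and those of $\n^+$ last. Ordered monomials identify $\D_0$ with a space of formal series
$v(y)$ in commuting variables $y=(y_k)$ indexed by this basis, and $\D_0^{(n)}$ with a space
of series in $n$ such sets of variables. The coproduct becomes $v(y)\mapsto v(y+y')$. The
linear term of a weight zero series lies in $\h$, and does not depend on the basis.

\begin{proposition}
If $J,J'$ are triangular twists, there is a unique $u\in1+\hbar\D$ of weight zero and with
no linear term such that $J'=u*J$.
\end{proposition}

\begin{proof}
We construct $u$ order by order, starting from $u=1$. Suppose that
$J'-u*J\equiv\hbar^nj$ mod $\hbar^{n+1}$, with $n\geq1$ and $j\in\D_0^{(2)}$. Then
\[R(J')-R(u*J)\equiv\hbar^n(j-j^{21})\mod\hbar^{n+1}.\]
By triangularity, $j-j^{21}$ has only components with $\hgt\beta>0$. It is antisymmetric,
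and the flip changes $\beta$ to $-\beta$. Hence $j=j^{21}$. Next, \eqref{eq:twist} gives
\[j(y+y',y'')+j(y,y')=j(y,y'+y'')+j(y',y'').\]

We claim that $j=v(y+y')-v(y)-v(y')$ for some $v\in\D_0$ of weight zero. This is the
classical lemma on symmetric cocycles (cf.\ \cite{Laz}). Both conditions on $j$ respect
the grading by the combined degrees in $(y_k,y_k')$, for all $k$. So let $j$ be a
multihomogeneous polynomial of total degree $m$. If $m=0$, take $v=-j$. Otherwise, set
$a_k(y)=\partial j/\partial y_k'\,(y,0)$. Differentiating the cocycle identity at $y''=0$,
and using symmetry, gives
\[\frac{\partial j}{\partial y'_k}=a_k(y+y')-a_k(y'),\qquad
\frac{\partial j}{\partial y_k}=a_k(y+y')-a_k(y).\]
By Euler's identity, $v=m^{-1}\sum_ky_ka_k(y)$ is a solution. It has the same multidegree
as $j$. The sum of these solutions over all multidegrees therefore lies in $\D_0$ and has
weight zero, which proves the claim.

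We may discard the linear term of $v$. Then $J'\equiv(u+\hbar^nv)*J$ mod $\hbar^{n+1}$,
which completes the inductive step. If two solutions $u$ first differ at order $\hbar^n$,
their difference $v$ at that order satisfies $v(y+y')=v(y)+v(y')$. It is then linear, and
hence zero.
\end{proof}

By \ref{ss:EK} and \ref{ss:triangular}, the proposition applies to $\JEK$ and $J(x_0)$. From
now on, $u$ denotes the resulting canonical element, so that
\begin{equation}\label{eq:u}
J(x_0)=u*\JEK.
\end{equation}
For $V\in\Oinf$, we regard $u$ as a natural isomorphism $\sfF(V)\to V$ of $\h$--modules.

\subsection{Simple reflections}\label{ss:simple}

\begin{proposition}
For each $i$ there is $\mu_i\in\hbar\IC\fml$ with the following property. If $V\in\Oinf$
is $i$--integrable, then so is $\sfF(V)$, and
\[u\,\bS_i\,u^{-1}=\ts_i\,\PT(\gamma_i)\,e^{\mu_ih_i}.\]
\end{proposition}

\begin{proof}
Set $E=\Ad(C_iu)\Psi(E_i)$ and $F=\Ad(C_iu)\Psi(F_i)$. These reduce to $e_i$ and $f_i$ mod
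$\hbar$, and together with $h_i$ they satisfy the relations of $U_\hbar\sli$. By
\eqref{eq:gauge}, \eqref{eq:REK}, \eqref{eq:u} and Proposition \ref{ss:wall},
\[E\otimes F\in\mathcal A_i\fml.\]
The coefficient of the monomial $f_i$ in $F$ is a unit of $\IC\fml$. Extracting it from the
second factor shows that $E\in U\sli\fml$. Similarly, $F\in U\sli\fml$. In particular,
$\sfF(V)$ is $i$--integrable.

On the generators of $\mathcal A_i$, and hence on all of it, $\Ad(\ts_i\otimes\ts_i)$ agrees
with the flip. Thus $\Ad(\ts_i)E\otimes\Ad(\ts_i)F=F\otimes E$. Extracting the coefficient
of $f_i$ from the first factor gives
\[\Ad(\ts_i)F=-c^2E\qquad\text{for some }c\in1+\hbar\IC\fml.\]

Let $V_r$ be the simple $\sli$--module of dimension $r+1$, with highest weight vector $v_0$.
The elements $E,F$ make $V_r\fml$ a standard $U_\hbar\sli$--module, with basis
$v_k=F^{(k)}v_0$. We have $\ts_iv_0=av_r$ with $a\equiv(-1)^r$ mod $\hbar$, and therefore
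\[\ts_iv_k=a(-c^2)^kE^{(k)}v_r=a(-c^2)^kv_{r-k}.\]
The relation $\ts_i^{\,2}=(-1)^r$ forces $a=(-c)^{-r}$. Hence
$\ts_iv_k=(-1)^{r-k}c^{2k-r}v_{r-k}$. On the weight space spanned by $v_k$, the elements
$K_i$ and $h_i$ act by $d_ik(r-k+1)$ and $r-2k$. Since
\[(r-k)(k+1)=k(r-k+1)+(r-2k),\]
comparison with \eqref{eq:Si} shows that the quantum Weyl group operator defined by $E,F$ is
$\ts_iq^{K_i}(q_ic)^{h_i}$. This holds for every $r$, so that on $V$
\[(C_iu)\,\bS_i\,(C_iu)^{-1}=\ts_i\,q^{K_i}(q_ic)^{h_i}.\]
The result follows from \eqref{eq:half}, with $e^{\mu_i}=q_ic$.
\end{proof}

\subsection{Pure braids}\label{ss:main}

\begin{theorem}
For every $p\in\Pw$, the identity
\[u\,\Psi\bigl(\KK(p)\BB(p)^{-1}\bigr)\,u^{-1}=\PT(p)\]
holds in $\D$. Thus, for every $\g$--module $V\in\Oinf$, the canonical isomorphism
$u:\sfF(V)\to V$ carries the normally ordered quantum Weyl group action of $\Pw$ to the
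monodromy of the Casimir connection. It carries $\lambda(p)$ to the equivariant monodromy
$\sigma(p)\PT(p)\BB(p)$.
\end{theorem}

\begin{proof}
We first work with natural operators on integrable $\g$--modules, and write $\equiv$ for
equality up to a factor in the group $\exp(\hbar\h\fml)$. All the operators below normalise
this group.

If $b\in\Bw$ maps to $w\in W$, let $\tilde b$ be its lift to a path in $\sfX$ from $x_0$ to
$w^{-1}x_0$. The lift of $b'b$ is $w^{-1}(\tilde b')\circ\tilde b$, and by \eqref{eq:equiv}
\[\tau(b')\PT(\tilde b')\cdot\tau(b)\PT(\tilde b)\equiv
\tau(b'b)\,\PT(w^{-1}\tilde b')\,\PT(\tilde b).\]
So $b\mapsto\tau(b)\PT(\tilde b)$ is a homomorphism up to $\equiv$. By Proposition
\ref{ss:simple}, the relation $u\lambda(b)u^{-1}\equiv\tau(b)\PT(\tilde b)$ holds for the
generators of $\Bw$. It therefore holds for all $b$.

Take $b=p\in\Pw$, and cancel $\sigma(p)=\tau(p)$. We obtain $\eta\in\hbar\h\fml$ such that
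\[u\,\Psi\bigl(\KK(p)\BB(p)^{-1}\bigr)\,u^{-1}=\PT(p)\,e^\eta\]
on all integrable modules. By Lemma \ref{ss:faithful}, this is an identity in $\D$. Apply it
to $v_\Lambda$, with $\Lambda$ dominant integral. The left--hand side fixes $v_\Lambda$ by
Theorem \ref{ss:pure}\,(4), since $u$ acts on $v_\Lambda$ by a scalar. So does $\PT(p)$,
since every $K_\alpha$ kills $v_\Lambda$. Hence $\Lambda(\eta)=0$ for all such $\Lambda$,
and $\eta=0$. The last assertion follows because $u$ commutes with $\h$.
\end{proof}

For the monodromy at another base point, one multiplies $u$ on the left by the parallel
transport from $x_0$ to that point.

\subsection{Full and parabolic braid groups}

Replacing $u$ by $e^\zeta u$, with $\zeta\in\hbar\h\fml$, does not affect Theorem
\ref{ss:main}. In Proposition \ref{ss:simple}, it changes $\mu_i$ to $\mu_i-\alpha_i(\zeta)$.
The simple roots are linearly independent, so we can choose $\zeta$ such that
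\[(e^\zeta u)\,\bS_i\,(e^\zeta u)^{-1}=\ts_i\,\PT(\gamma_i)\,q^{\alpha_i^\sharp/2}\]
on $i$--integrable modules, for all $i$ at once. The right--hand side is the equivariant
monodromy of $S_i$, as normalised in \cite[Sec.~5]{ATL}. For integrable $V$, this recovers
the equivalence of the two actions of $\Bw$ proved in \cite{ATL24}.

More generally, let $V\in\Oinf$ be $j$--integrable for all $j$ in a set $\mathbf J$ of
nodes. The preimage in $\Bw$ of the parabolic subgroup $W_{\mathbf J}$ is generated by $\Pw$
and the $S_j$, $j\in\mathbf J$. The isomorphism $e^\zeta u$ matches the quantum Weyl group
and equivariant monodromy operators of all these generators. It therefore also gives the
parabolic equivalence of \cite[Sec.~9]{ATL}.

\end{document}
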